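\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{Pr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prior}{\tilde F}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Sec}{\textsc{Sec}}
\newcommand{\Withhold}{\textsc{Withhold}}
\newcommand{\Replay}{\textsc{Replay}}

\title{Online Allocation with a Predicted Prior:\\ Robustness at a Quadratic Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
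Recent work asks how well an algorithm selling one item can exploit a predicted prior (consistency) while keeping a guarantee when the prediction is arbitrarily wrong (robustness). We study this question for many items and agents with XOS valuations, a setting that includes edge-weighted bipartite matching. Randomizing between a prophet algorithm and a secretary algorithm gives robustness $\beta$ at a loss of order $\beta$ in consistency.

We show that a loss of $O(\beta^2)$ suffices. For matching, for XOS combinatorial auctions, and for every family of XOS valuations with a simple closure property, there is a $\beta$-robust algorithm with consistency $\Gamma-O(\beta^2)$, where $\Gamma$ is the optimal competitive ratio with a known prior. The proof modifies the optimal online policy and does not need the value of $\Gamma$. For XOS auctions we prove a matching hardness result, so the optimal consistency is $1-1/\ee-\Theta(\beta^2)$. This remains true for non-identical predicted priors, with robustness against adversarial valuations in random order.
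\end{abstract}

\section{Introduction}

An online seller who knows the distribution of the buyers can do much better than one who does not. With one item and i.i.d.\ buyers, the optimal competitive ratio is about $0.745$ if the distribution is known~\cite{HK82,CFHOV21} and $1/\ee$ if it is not~\cite{CDFS19}. The gap persists with many items. For combinatorial auctions with XOS valuations, the two optimal ratios are $1-1/\ee$~\cite{EHKS18,EH26} and $1/\ee$~\cite{KRTV13}. For edge-weighted bipartite matching, the ratio with a known distribution is larger than $1-1/\ee$~\cite{Yan24} and at most $0.703$~\cite{HSY22}. To our knowledge its value is open.

In applications the distribution is a forecast, and forecasts can fail. Bai, Huang, Lee, and Li~\cite{BHLL25}, and independently Kehne and Kesselheim~\cite{KK25}, therefore asked for algorithms that do well when a \emph{predicted prior} is correct and keep a guarantee when it is wrong. Both papers treat a single item. We consider general allocation problems, and ask how much of the optimal performance must be given up to insure against a wrong prior.

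\subsection{Online Allocation with a Predicted Prior}

There are $n$ agents whose valuations over a set of items are drawn i.i.d.\ from an unknown prior $F$. The algorithm knows $n$ and a predicted prior $\prior$. It gives each agent a bundle on arrival, and its objective is the total value, or \emph{welfare}. It is \emph{$\alpha$-consistent} if it is $\alpha$-competitive when $F=\prior$, and \emph{$\beta$-robust} if it is $\beta$-competitive for every $F$. With one item this is the MaxExp model of~\cite{BHLL25}.

Let $\Gamma$ be the optimal ratio with a known prior. The baseline runs a secretary algorithm with probability $\ee\beta$ and trusts the prediction otherwise. It is $\beta$-robust and $(\Gamma-\Theta(\beta))$-consistent. We are not aware of a better published trade-off for matching or combinatorial auctions. The single-item trade-offs of~\cite{BHLL25,KK25} also approach $\Gamma$ by linear interpolation with the optimal prophet algorithm.

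\subsection{Overview of Results}

Our first result compares with the best online policy for the given prediction. Let $V(k)$ be the largest expected welfare that an online policy can obtain from $k$ agents drawn from $\prior$.

\begin{theorem}[Making the optimal policy robust]\label{thm:instance}
There is an absolute constant $C\ge1$ with the following property. For every $n$, every predicted prior over XOS valuations, and every $\beta\in[0,1/\ee]$, there is a $\beta$-robust algorithm whose expected welfare under a correct prediction is at least
\[
V(n)-C\beta\, V(\lceil\beta n\rceil).
\]
\end{theorem}

Up to constants, the baseline pays a $\beta$ fraction of the value of the whole horizon. Theorem~\ref{thm:instance} pays a $\beta$ fraction of the value of a horizon only $\beta$ times as long.

To pass to competitive ratios, define the \emph{discount} of a valuation $v$ by item prices $c\ge0$ as
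\[
v^c(A)=\max_{A'\subseteq A}\Big(v(A')-\sum_{j\in A'}c_j\Big).
\]
Call a family of XOS valuations \emph{closed} if it contains all valuations on a single item and all discounts of its members. Examples are single-item valuations, unit-demand valuations (edge-weighted matching), $k$-demand valuations, and all XOS valuations.

\begin{theorem}[Quadratic price of robustness]\label{thm:ratio}
Let $\mathcal V$ be a closed family, and let $\Gamma$ be its optimal competitive ratio with a known i.i.d.\ prior. For every $\beta\in[0,1/\ee]$, there is a $\beta$-robust algorithm that is $(\Gamma-O(\beta^2))$-consistent on predicted priors over $\mathcal V$. The hidden constant is absolute.
\end{theorem}

Thus giving up $\eta$ of the optimal ratio yields robustness $\Omega(\sqrt\eta)$. Mixing this algorithm, for a small $\beta$, with a secretary algorithm strictly improves on the baseline at every $\beta\in(0,1/\ee)$.

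For XOS auctions we can strengthen both guarantees. Consistency then refers to the prophet secretary model, and robustness to the secretary model.

\begin{theorem}[Non-identical priors and adversarial valuations]\label{thm:nonidentical}
Suppose that XOS agents arrive in uniformly random order, and that agent $i$ has predicted prior $\prior_i$. For every $\beta\in[0,1/\ee]$, there is an algorithm that is $(1-1/\ee-O(\beta^2))$-competitive when the valuations are drawn independently from the $\prior_i$, and $\beta$-competitive for every fixed profile of XOS valuations.
\end{theorem}

\begin{theorem}[Hardness]\label{thm:hardness}
For every $\beta\in(0,1/\ee]$, no $\beta$-robust algorithm for i.i.d.\ XOS agents has consistency greater than $1-1/\ee-\beta^2/12$.
\end{theorem}

Hence the optimal consistency for XOS auctions is $1-1/\ee-\Theta(\beta^2)$ in both models. We also show that Theorem~\ref{thm:instance} is tight up to its constant on a one-item instance, and that it is false for subadditive valuations (Proposition~\ref{prop:limits}).

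These results concern the order of the loss. Our constants are large and not optimized, so we make no claim of a numerical improvement over the single-item curves of~\cite{BHLL25,KK25} at moderate $\beta$. We do not restrict computation. Whether the exponent $2$ in Theorem~\ref{thm:ratio} is tight for matching is left open.

\subsection{Overview of Techniques}

\paragraph{The Bellman Policy under a Wrong Prior.}
The algorithms of~\cite{BHLL25,KK25} accept records that pass a threshold. With many items we have no comparable description of the optimal policy, and we use only its Bellman equation. The equation implies that the policy serves \emph{any} true prior well, as long as the remaining items are worth much more than its predicted future welfare. It can therefore fail in only two ways. It may give away the valuable items too early, or its prediction may be too high until the very end.

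\paragraph{Withholding.}
Against the first failure, we sometimes keep the items that the policy would allocate and pass them to a secretary algorithm. This must happen more often when less time remains. Outside a short opening phase, we withhold only while the welfare collected so far is below a cap that shrinks with the remaining time. The costs of all time scales then add up to the cost of one.

\paragraph{Replay.}
Against the second failure, we simulate a secretary algorithm on past agents and insert the last few real agents at random positions. Each item is really allocated with probability $O(\beta)$, at a time when little future welfare is at stake. Feeding samples to a secretary algorithm goes back to Azar, Kleinberg, and Weinberg~\cite{AKW14}. The difficulty here is that the same past agents also determine whether the simulation is run. We control this dependence by a second-moment bound.

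\paragraph{Slack from Short Horizons.}
Theorem~\ref{thm:instance} gives a quadratic loss if $V(\lceil\beta n\rceil)$ is an $O(\beta)$ fraction of the optimum. If it is larger, unsold items have a large salvage value at the end of the horizon. We show that such an instance is strictly easier than the worst case, by a margin that covers the additional loss.

\subsection{Related Work}

\paragraph{Known and Unknown Priors.}
Feldman, Gravin, and Lucier~\cite{FGL15} price each item by its expected contribution to the optimum, and compare with the allocation of a resampled profile. We use both devices. Ehsani et al.~\cite{EHKS18} prove the ratio $1-1/\ee$ for XOS agents in random order, and their price curve underlies Theorem~\ref{thm:nonidentical}. Esfandiari and Hajiaghayi~\cite{EH26} show that this ratio is optimal even for i.i.d.\ agents. Our hard instance uses a version of their common-partition construction. Our secretary subroutine is that of Kesselheim et al.~\cite{KRTV13}.

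\paragraph{Predicted Priors.}
For one item, \cite{BHLL25} shows that the optimal consistency and robustness are incompatible when the goal is to select the maximum, and \cite{KK25} shows this for the expected value. The latter proof makes large values more frequent and adds a rare, still larger value. We use the same perturbation in Lemma~\ref{lem:leave}. D\"utting and Kesselheim~\cite{DK19} study priors with small errors. AmaniHamedani et al.~\cite{AAIKS26} study stopping when the prior is one of several known candidates.

\paragraph{Allocation with Predictions.}
Secretary problems with predictions under combinatorial constraints are studied in~\cite{AGKK20,BHM26}. Distributional forecasts have been considered for budgeted allocation~\cite{EKM15} and metric matching~\cite{CCM25}. Choo et al.~\cite{CGLB24} test a predicted histogram of types in unweighted matching. One step of our algorithm is also a test, applied to the welfare of a policy.

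\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $c(A)=\sum_{j\in A}c_j$ for a vector $c$. Ties are broken by fixed rules.

\subsection{Online Allocation}

Let $M$ be a finite set of items. A valuation $v$ is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions on subsets of $M$. Every bundle $A$ then has \emph{supporting weights} $w\ge0$, which vanish outside $A$ and satisfy $w(A)=v(A)$ and $w(A')\le v(A')$ for all $A'$. A \emph{prior} is a distribution over XOS valuations with $\E v(M)<\infty$.

At step $t\in[n]$, the algorithm sees a valuation $v_t\sim F$ and irrevocably gives the agent some of the remaining items. Let $\OPT_F(k,S)$ be the expected optimal offline welfare of $k$ agents with item set $S$. An algorithm is \emph{$\alpha$-competitive} under $F$ if its expected welfare is at least $\alpha\,\OPT_F(n,M)$.

\begin{definition}[Consistency and robustness]
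An algorithm, given $n$ and $\prior$, is \emph{$\alpha$-consistent} if it is $\alpha$-competitive under $\prior$. It is \emph{$\beta$-robust} if it is $\beta$-competitive under every prior $F$.
\end{definition}

The optimal online welfare under $\prior$ is given by $V(0,S)=0$ and
\[
U_k(v,S)=\max_{A\subseteq S}\big(v(A)+V(k-1,S\setminus A)\big),\qquad V(k,S)=\E_{v\sim\prior}U_k(v,S).
\]
We abbreviate $V(k)=V(k,M)$. The \emph{Bellman policy} $\pi_k$ for $k$ agents always chooses a maximizing bundle, and gives all remaining items to the last agent. It is defined for every valuation, including those outside the support of $\prior$.

\subsection{Standard Tools}

The functions $V$ and $\OPT_F$ are non-decreasing in both arguments. Moreover,
\begin{equation}\label{eq:basic}
V(k+l)\le V(k)+V(l),\qquad \OPT_F(k,S)\ge\frac kn\,\OPT_F(n,S)\quad(k\le n).
\end{equation}
For the first inequality, bound the first $k$ and the last $l$ agents separately. For the second, restrict the optimum of $n$ agents to a random set of $k$ of them.

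\begin{lemma}[Shares]\label{lem:shares}
Let $\varphi$ be one of $V(k,\cdot)$, $U_k(v,\cdot)$, and $\OPT_F(k,\cdot)$. For every $S$ there is a vector $c\ge0$ supported on $S$, called the \emph{shares} of $\varphi(S)$, such that $c(S)=\varphi(S)$ and $c(S')\le\varphi(S')$ for all $S'$.
\end{lemma}

\begin{proof}
Run the allocation rule that attains $\varphi(S)$, and let $c_j$ be the expected supporting weight of item $j$. Simulating this rule and delivering only the items of $S'$ gives expected welfare at least $c(S')$.
\end{proof}

The secretary algorithm \Sec{} of~\cite{KRTV13} uses i.i.d.\ uniform arrival times in $[0,1]$, which it can sample and sort in advance. It gives nothing to agents before time $1/\ee$. For each later agent, it computes an optimal allocation of all its items among the agents seen so far, by a rule that ignores their order. The current agent is offered its bundle in that allocation, and receives the part that is still available.

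\begin{lemma}[\cite{KRTV13}]\label{lem:sec}
For any fixed XOS valuations in uniformly random order, the expected welfare of \Sec{} is at least $1/\ee$ times the optimum.
\end{lemma}

\begin{proof}
We recall the argument in the form needed for XOS valuations. Suppose that $r$ of the $n$ agents arrive before time $1/\ee$. For $k>r$, the bundle offered to the $k$-th agent has expected value at least $1/n$ times the optimum. Reveal the order of the earlier agents backwards. The $l$-th agent is offered a given item with conditional probability at most $1/l$. By the supporting weights, the ratio is at least $\frac1n\sum_{k>r}\prod_{l=r+1}^{k-1}(1-1/l)$. Averaged over $r$, this is the probability that the first record after time $1/\ee$ is the maximum, which is at least $1/\ee$~\cite{Bruss84}.
\end{proof}

\section{Robust Variants of the Bellman Policy}\label{sec:algo}

In Sections~\ref{sec:algo}--\ref{sec:consistency}, let $x=\OPT_F(n,M)$, and let $b$ be its shares. The algorithm knows neither. In a run of $\pi_n$ on the arriving agents, let $A_t$ be the bundle of step $t$, let $S_t$ be the set of items left after it, and let $Y_t=\sum_{s\le t}v_s(A_s)$. Write $\Pi=\E Y_n$ for the expected welfare of $\pi_n$ under $F$.

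\subsection{The Bellman Policy under a Wrong Prior}

\begin{lemma}\label{lem:bellman}
For all priors $F$ and $\prior$:
\begin{enumerate}[label=(\alph*)]
\item $\E[v_t(A_t)\mid v_1,\dots,v_{t-1}]\ge\big(b(S_{t-1})-V(n-t)\big)/n$ for every $t$;
\item $\Pi\ge x/n$, that is, $\pi_n$ is $(1/n)$-robust.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the past and write $S=S_{t-1}$. Put $v_t$ at a uniformly random position among $n-1$ fresh draws from $F$. Let $Q$ be its bundle in the optimal allocation of $M$, and let $w$ be the supporting weights. Then $\Prob[j\in Q]\le1/n$ and $\E w_j=b_j/n$. In particular, $\E v_t(A)\ge b(A)/n$ for every fixed $A$.

Let $\kappa(A)=V(n-t,S)-V(n-t,S\setminus A)\ge0$. The bundle $A_t$ maximizes $v_t(A)-\kappa(A)$ over $A\subseteq S$. If $c$ denotes the shares of $V(n-t,S)$, then $\kappa(A)\le c(A)$. Hence
\[
v_t(A_t)\ge v_t(Q\cap S)-\kappa(Q\cap S)\ge w(S)-c(Q).
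\]
Taking expectations proves (a), since $c(M)\le V(n-t)$.

For (b), let $A'$ be the bundle that the policy would choose for an independent copy of $v_t$. Then $v_t(A_t)-\kappa(A_t)\ge v_t(A')-\kappa(A')$. The bundles $A_t$ and $A'$ have the same distribution, so
\[
\E v_t(A_t)\ge\E v_t(A')\ge\E b(A')/n=\E b(A_t)/n.
\]
Sum over $t$, and recall that the bundles $A_t$ partition $M$.
\end{proof}

\subsection{Two Modifications}

Fix an integer $L\ge1$, and put
\[
\eps=L/n,\qquad u=V(L),\qquad N=n-L.
\]
Assume that $\eps\le1/100$ and $u>0$. Both algorithms below simulate $\pi_n$. The quantities $A_t,S_t,Y_t$ always refer to this simulation, whether or not the bundles are delivered.

For $r\ge0$, \emph{epoch $r$} consists of the steps $t\in[n]$ with $2^rL\le n-t<2^{r+1}L$. A nonempty epoch $r$ is followed by exactly $2^rL$ agents. A step $t$ of epoch $r$ is \emph{cheap} if $Y_t\le2^r\eps u$.

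\begin{tcolorbox}[title={Algorithm \Withhold}]
\begin{enumerate}
\item Choose at most one of the following options, and withhold nothing if none is chosen.
\begin{itemize}
\item With probability $\eps$, choose the interval of steps $1,\dots,L$ and withhold all of them.
\item With probability $2^{-r-2}$, choose the nonempty epoch $r$ and withhold its cheap steps.
\end{itemize}
\item At a withheld step, put $A_t$ into a \emph{pool}. At every other step, deliver $A_t$.
\item After the chosen interval, run \Sec{} on the pool with the remaining agents. They receive its bundles in addition to the $A_t$.
\end{enumerate}
\end{tcolorbox}

For the second algorithm, call the first $N$ agents \emph{early} and the last $L$ agents \emph{late}. An agent is \emph{large} if $v(M)>24u$. Put $q=\eps/100$ and $h=\lfloor N/L\rfloor$, so that $0.98/\eps\le h\le1/\eps$.

\begin{tcolorbox}[title={Algorithm \Replay}]
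\begin{enumerate}
\item Deliver nothing to the early agents while $Y_t\le\eps u$. If $Y_t>\eps u$ at some $t\le N$, deliver the simulated bundles from that step through step $n$, and skip the steps below.
\item Otherwise all items remain after step $N$. Form $h$ disjoint blocks of $L$ early agents, and simulate $\pi_L$ on each block, starting from $M$ each time. The \emph{test passes} if the total welfare of these runs is at least $u$. In that case, run $\pi_L$ on the late agents.
\item If the test fails, simulate \Sec{} with items $M$ on $N$ \emph{positions}. Mark each position independently with probability $q$. Fill an unmarked position with the next early agent. Fill a marked position with the next late agent, who really receives the bundle chosen by \Sec{}. Late agents left over after the last position receive nothing.

As soon as a large late agent arrives, abandon this rule. Starting with that agent, follow the Bellman policy on the items that really remain.
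\end{enumerate}
\end{tcolorbox}

For the analysis, we define the test on every outcome, whether or not Step~2 is reached. We also define the \emph{full simulation} on every outcome. It is the run of \Sec{} on all $N$ positions, ignoring the rule for large agents, with further draws from $F$ if the late agents run out. Given the marks, its valuations are i.i.d.\ from $F$. Hence the full simulation is independent of the marks.

\subsection{Combining the Algorithms: Proof of Theorem~\ref{thm:instance}}

\begin{proposition}\label{prop:mix}
Run one of $\pi_n$, \Withhold, and \Replay, each with probability $1/3$. This algorithm is $10^{-6}\eps$-robust, and its expected welfare under $\prior$ is at least $V(n)-19\eps u$.
\end{proposition}

Robustness follows from Lemmas~\ref{lem:rob-high} and~\ref{lem:rob-low} in Section~\ref{sec:robustness}. The welfare bound follows from Lemmas~\ref{lem:con-withhold} and~\ref{lem:con-replay} in Section~\ref{sec:consistency}.

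\begin{proof}[Proof of Theorem~\ref{thm:instance}]
If $\beta\le1/n$, use $\pi_n$ and Lemma~\ref{lem:bellman}(b). If $V(1)=0$, then $V(n)=0$ and we use \Sec{}. Otherwise let $k=\lceil\beta n\rceil\le2\beta n$ and $L=10^6k$.

If $L\le n/100$, the algorithm of Proposition~\ref{prop:mix} is $\beta$-robust. By~\eqref{eq:basic}, its loss is at most $19\cdot(2\cdot10^6\beta)\cdot10^6V(k)$. If $L>n/100$, then $n<10^8k$ and $2\cdot10^8\beta>1$. Thus $V(n)\le10^8V(k)\le2\cdot10^{16}\beta V(k)$, and \Sec{} satisfies the claim.
\end{proof}

\section{Proof of Robustness}\label{sec:robustness}

Let $\Pi_W$ and $\Pi_R$ be the expected welfare of \Withhold{} and \Replay{} under $F$. We distinguish two cases by comparing the true optimum $x$ with the predicted value $u$ of the last $L$ steps.

\subsection{When the Optimum Is Large}

\begin{lemma}\label{lem:rob-high}
If $x\ge8u$, then $\Pi+\Pi_W\ge\eps x/18$.
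\end{lemma}

\begin{proof}
Let $k\le n$ be the largest integer with $V(k)\le x/4$. Since $V(2L)\le2u\le x/4$, we have $k\ge2L$. Put $\tau=n-k+L$. Apply Lemma~\ref{lem:bellman}(a) to the $L$ steps $n-k+1,\dots,\tau$. This gives $\Pi\ge\eps\,(\E b(S_\tau)-x/4)$, or equivalently
\begin{equation}\label{eq:sold}
\E b(M\setminus S_\tau)\ge\frac{3x}4-\frac\Pi\eps.
\end{equation}
So either $\pi_n$ does well, or it gives away most of the valuable items by step $\tau$.

The agents who follow a pool are independent of it. By Lemma~\ref{lem:sec} and~\eqref{eq:basic}, running \Sec{} on a pool $P$ with $l$ agents yields at least $l\,b(P)/(\ee n)$ in expectation. We claim that
\begin{equation}\label{eq:pool}
\Pi_W\ge\frac{\eps}{4\ee}\Big(\frac{3x}4-\frac{13\Pi}\eps\Big).
\end{equation}

If $k=n$, then $\tau=L$. With probability $\eps$, the pool is $M\setminus S_L$ and it is followed by $(1-\eps)n$ agents. So~\eqref{eq:sold} implies~\eqref{eq:pool}.

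Suppose that $k<n$. Every step $t\le\tau$ has $n-t\ge k-L\ge L$, so it lies in some epoch $r$. For this $r$ we have $k+1\le n-t+L+1\le3\cdot2^rL$. Therefore
\[
x/4<V(k+1)\le3\cdot2^ru,\qquad\text{and so}\qquad 2^r\eps u>\eps x/12.
\]
Thus all steps up to $\tau$ are cheap unless $Y_n>\eps x/12$. By Markov's inequality, the latter event has probability at most $12\Pi/(\eps x)$. Let $P_r$ be the union of the bundles of the cheap steps of epoch $r$. Since $b(M)=x$, inequality~\eqref{eq:sold} gives
\[
\sum_r\E b(P_r)\ge\E b(M\setminus S_\tau)-\frac{12\Pi}\eps\ge\frac{3x}4-\frac{13\Pi}\eps.
\]
Epoch $r$ is chosen with probability $2^{-r-2}$, and its pool then yields at least $2^r\eps\E b(P_r)/\ee$. Summing over $r$ proves~\eqref{eq:pool}.

Since $4\ee\le13$, inequality~\eqref{eq:pool} gives $13(\Pi+\Pi_W)\ge3\eps x/4$, and the lemma follows.
\end{proof}

\subsection{When the Optimum Is Small}

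Let $z_k$ be the value obtained at position $k$ of the full simulation. Let $\mathcal G_{k}$ be the information given by the random choices of \Sec{} and the valuations at the first $k$ positions. Define
\[
r_k=\E[z_k\mid\mathcal G_{k-1}],\qquad \Lambda=\sum_{k=1}^Nr_k.
\]
The expectation of $\sum_kz_k$ may come entirely from a rare event. The next lemma shows that this cannot happen for $\Lambda$.

\begin{lemma}\label{lem:spread}
Every event $G$ with $\Prob[G]\ge23/24$ satisfies $\E[\one_G\Lambda]\ge x/6$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sec} and~\eqref{eq:basic}, $\E\Lambda\ge(1-\eps)x/\ee\ge x/3$. The welfare at positions $k,\dots,N$ is at most the offline optimum of the agents at these positions, who are independent of $\mathcal G_{k-1}$. Hence $\E[\sum_{l\ge k}r_l\mid\mathcal G_{k-1}]\le x$, and
\[
\E\Lambda^2\le2\sum_k\E\Big[r_k\sum_{l\ge k}r_l\Big]\le2x\E\Lambda\le6(\E\Lambda)^2.
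\]
By the Cauchy--Schwarz inequality, the complement of $G$ contributes at most $\sqrt{6/24}\,\E\Lambda=\frac12\E\Lambda$.
\end{proof}

\begin{lemma}\label{lem:rob-low}
If $x\le8u$, then $\Pi+\Pi_R\ge\eps x/160000$.
\end{lemma}

\begin{proof}
If $\Prob[Y_N>\eps u]>1/200$, then $\Pi\ge\eps u/200$ and we are done. Assume that this probability is at most $1/200$.

Suppose next that the test passes with probability greater than $1/100$. By Markov's inequality, the expected welfare of $\pi_L$ under $F$ is at least $u/(100h)\ge\eps u/100$. Step~2 runs $\pi_L$ on the late agents with probability at least $1/200$, and this event depends only on the early agents. Thus $\Pi_R\ge\eps u/20000\ge\eps x/160000$.

In the remaining case, the event $\mathcal E$ that Step~3 is reached has probability at least $0.985$. Let $p$ be the probability that an agent is large. We have $x\ge24u(1-\ee^{-np})$, so $1-\ee^{-np}\le1/3$. Hence $np\le1$ and $1-\ee^{-np}\ge np/2$, which gives
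\begin{equation}\label{eq:large}
npu\le x/12.
\end{equation}
Let $G$ be the event that $\mathcal E$ holds, no late agent is large, and fewer than $L$ positions are marked. Its complement has probability at most $0.015+Lp+qN/L\le0.035<1/24$.

Let $H_k$ be the event that fewer than $L$ positions before $k$ are marked, and that none of these marked positions holds a large agent. Then $G\subseteq\mathcal E\cap H_k$. Suppose that $\mathcal E\cap H_k$ holds and position $k$ is marked. The agent at this position is then a real late agent. If it is not large, it receives value $z_k$. If it is large, the Bellman policy could give it all remaining items, which are worth at least $z_k$ to it. The continuation value is at most $u$, so the chosen bundle is worth at least $z_k-u$.

Now condition on all early agents, on the random choices of \Sec{}, and on the marks and valuations before position $k$. These determine $\mathcal E$, $H_k$, and $r_k$. The mark of position $k$ and the next late agent are independent of them. Therefore
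\[
\Pi_R\ge\sum_{k=1}^Nq\E\big[\one_{\mathcal E\cap H_k}(r_k-pu)\big]\ge q\big(\E[\one_G\Lambda]-npu\big)\ge\frac{qx}{12}=\frac{\eps x}{1200},
\]
by Lemma~\ref{lem:spread} and~\eqref{eq:large}.
\end{proof}

\section{Proof of Consistency}\label{sec:consistency}

Throughout this section $F=\prior$, so $\Pi=V(n)$.

\begin{lemma}\label{lem:con-withhold}
The expected welfare of \Withhold{} is at least $V(n)-2\eps u$.
\end{lemma}

\begin{proof}
Compared with $\pi_n$, only the withheld values are lost. Withholding the first $L$ steps costs $\eps\E Y_L\le\eps u$.

Fix the valuations, and let $\Delta_r$ be the total value of the cheap steps of epoch $r$. If some $\Delta_r$ is positive, let $r^*$ be the smallest such index. Epochs with larger indices come earlier. Hence $\sum_r\Delta_r$ is at most the value of $Y_t$ at the last cheap step of epoch $r^*$, which is at most $2^{r^*}\eps u$. The epochs therefore cost
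\[
\sum_r2^{-r-2}\Delta_r\le2^{-r^*-2}\cdot2^{r^*}\eps u=\eps u/4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:con-replay}
The expected welfare of \Replay{} is at least $V(n)-55\eps u$.
\end{lemma}

\begin{proof}
The values not delivered to early agents total at most $\eps u$. Given the early agents, $\pi_n$ obtains at most $u$ in expectation from the late ones, and a run of $\pi_L$ in Step~2 obtains exactly $u$. It remains to bound the expected shortfall of Step~3 from $u$.

Index the late agents by $1,\dots,L$, and write $v'_i$ for their valuations. Let $s$ be the index of the first large one, with $s=\infty$ if there is none. Let $D$ be the welfare that $\pi_L$ collects before agent $s$, and put
\[
u'=\E\big[\one\{s\le L\}\,U_{L-s+1}(v'_s,M)\big].
\]
This is the value of a policy that waits for agent $s$, so $u'\le u$. Also $u\le\E D+u'$, because $\pi_L$ has only a subset of $M$ left when agent $s$ arrives.

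Let $Z_i$ be the set of items that the full simulation gives to the late agents $1,\dots,i-1$. From agent $s$ on, Step~3 obtains $U_{L-s+1}(v'_s,M\setminus Z_s)$ in conditional expectation. Reaching Step~3 is independent of the late agents and requires the test to fail. So the expected shortfall is at most
\begin{equation}\label{eq:shortfall}
\Prob[\text{test fails}]\cdot\E D+\E\Big[\one\{s\le L\}\big(U_{L-s+1}(v'_s,M)-U_{L-s+1}(v'_s,M\setminus Z_s)\big)\Big].
\end{equation}
We dropped the indicator of Step~3 from the second term, whose integrand is nonnegative.

\paragraph{The second term.}
The set $Z_i$ is independent of $v'_i$. It contains each item with probability at most $q$, because the marks are independent of the full simulation. Using the shares of $U_{L-i+1}(v'_i,M)$, we bound the second term of~\eqref{eq:shortfall} by
\[
q\sum_{i=1}^L\E\big[\one\{v'_i\text{ is large}\}\,U_{L-i+1}(v'_i,M)\big]\le\frac{qu'}{\Prob[s=\infty]}.
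\]
The inequality holds because $u'$ is the same sum with its $i$-th term multiplied by $\Prob[s\ge i]$. Giving all items to agent $s$ is an online policy, so $24u\Prob[s\le L]\le u$. Hence the second term is at most $2qu$.

\paragraph{The first term.}
Let $m=\E\min\{D,u\}$. Consider the first step before $s$, if any, at which the welfare of $\pi_L$ exceeds $u$. The excess at that step is at most $24u$, and the expected welfare after it is at most $u$. Therefore
\[
\E D\le m+25u\Prob[D>u]\le26m.
\]
If the test fails, then $h$ independent copies of $\min\{D,u\}$ sum to less than $u$. Since $\ee^{-z}\le1-z/2$ on $[0,1]$, Markov's inequality gives
\[
\Prob[\text{test fails}]\le\ee\,\big(\E\ee^{-\min\{D,u\}/u}\big)^h\le\ee^{1-hm/(2u)}.
\]
Using $z\ee^{1-z}\le1$, the first term of~\eqref{eq:shortfall} is at most $26m\,\ee^{1-hm/(2u)}\le52u/h$.

The total loss is at most $\eps u+2qu+52u/h\le55\eps u$.
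\end{proof}

\section{Competitive Ratios: Proof of Theorem~\ref{thm:ratio}}

Here $\Gamma$ is the infimum of $V(n)/\OPT_{\prior}(n,M)$ over all $n$, all item sets, and all priors over $\mathcal V$ with positive optimum. Since $\mathcal V$ contains the single-item valuations, $\Gamma\le3/4$~\cite{HK82}. Fix a predicted prior over $\mathcal V$ and put $B=\OPT_{\prior}(n,M)$.

\begin{lemma}[Slack from short horizons]\label{lem:salvage}
For every $k\le n$,
\[
V(n)\ge\Gamma B-\frac knB+(1-\Gamma)V(k).
\]
\end{lemma}

\begin{proof}
Let $c$ be the shares of $V(k,M)$, so that $c(M)=V(k)$. The discounted valuations $v^c$ lie in $\mathcal V$, and their expected optimum with $n$ agents is at least $B-c(M)$. On the first $n-k$ agents, run an optimal online policy for the discounted valuations. By~\eqref{eq:basic} and the definition of $\Gamma$, its expected discounted welfare is at least $\Gamma(1-k/n)(B-c(M))$.

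From each bundle, deliver only a subset attaining the maximum in the definition of $v^c$. If $S$ is the set of undelivered items, the true welfare so far equals the discounted welfare plus $c(M\setminus S)$. The last $k$ agents then yield $V(k,S)\ge c(S)$. In total,
\[
V(n)\ge\Gamma\Big(1-\frac kn\Big)\big(B-c(M)\big)+c(M)\ge\Gamma B-\frac knB+(1-\Gamma)c(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
We prove consistency $\Gamma-16C^2\beta^2$. If $\beta\le1/n$, use $\pi_n$. If $4C\beta\ge1$, the bound is negative and we use \Sec{}. Otherwise let $k=\lceil\beta n\rceil\le2\beta n$. Average the inequality of Lemma~\ref{lem:salvage}, with weight $4C\beta$, and the inequality $V(n)\ge\Gamma B$, with weight $1-4C\beta$. This gives
\[
V(n)\ge\Gamma B-8C\beta^2B+C\beta V(k).
\]
The algorithm of Theorem~\ref{thm:instance} therefore obtains at least $(\Gamma-8C\beta^2)B$.
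\end{proof}

\section{Algorithm for Non-identical Priors: Proof of Theorem~\ref{thm:nonidentical}}

Agent $i$ now has an independent uniform arrival time $t_i\in[0,1]$, at which its identity and valuation $v_i$ are revealed. Let $B$ be the expected optimum under the predicted priors. For $0<\eps\le1/10$, we give an algorithm with consistency $1-1/\ee-4\eps^2$ that is $(\eps/200)$-competitive on every profile. The theorem follows by taking $\eps=200\beta$, and by using \Sec{} if $\beta>1/2000$. For $\beta=0$, the base rule below suffices.

\subsection{The Algorithm}

When agent $i$ arrives, draw the other valuations afresh from their predicted priors and compute an optimal allocation. Let $w_i=(w_{ij})_{j\in M}$ be the supporting weights of the bundle of $i$. Let $a_{ij}$ be the expectation of $w_{ij}$ when $v_i\sim\prior_i$, and let $a_j=\sum_ia_{ij}$. Then $\sum_ja_j=B$. Under a correct prediction, the vectors $w_i$ are independent and $\sum_i\Prob[w_{ij}>0]\le1$.

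Let $g(t)=1-\ee^{t-1}$. The \emph{base rule}, following~\cite{EHKS18}, assigns item $j$ to the first agent with $w_{ij}>g(t_i)a_j$. We simulate this rule, and also offer each item at the price
\[
p_j(t)=(1-t)a_j+2\sum_{i:\,t_i>t}a_{ij}.
\]

The replay takes place in $J=(1-2\eps,1-\eps]$. An agent with $t_i\in J$ gets the virtual time $(t_i-1+2\eps)/\eps$, and each earlier agent gets a fresh uniform virtual time. We simulate \Sec{} with items $M$ on these agents at their virtual times. This can be done online during $J$. Given the set of participants and their virtual times, each participant lies in $J$ independently with probability $\eps/(1-\eps)$.

\begin{tcolorbox}[title={Algorithm for Non-identical Priors}]
When agent $i$ arrives at time $t$, remove the following items from the available ones to form its bundle.
\begin{enumerate}
\item The set $A$ of available items that the base rule assigns to $i$.
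\item A set $A'$ of further available items that maximizes $v_i(A\cup A')-\sum_{j\in A'}p_j(t)$.
\item If $t\in J$, the available items that the replay gives to $i$.
\end{enumerate}
With probability $1-\eps$, deliver all bundles. With probability $\eps$, put the bundles formed during $[0,\eps]$ into a pool instead. Then run \Sec{} on the pool with the later agents, who receive its bundles in addition to their own.
\end{tcolorbox}

Since $A'=\emptyset$ is allowed in Step~2, the value of the bundle is at least
\begin{equation}\label{eq:pay}
w_i(A)+\sum_{j\in A'}p_j(t).
\end{equation}
Since $A'=S\setminus A$ is allowed for every set $S$ of items available on arrival, the value is also at least
\begin{equation}\label{eq:utility}
v_i(S)-\sum_{j\in S}p_j(t).
\end{equation}

\subsection{Consistency}

We first recall the analysis of the base rule. Let $\psi(t)$ be the probability that it has not assigned $j$ by time $t$. Split the weight of $j$ into the threshold $g(t)a_j$ and the excess over it. By independence, an agent arriving at time $t$ finds $j$ unassigned with probability at least $\psi(t)$. Also $\sum_i\E(w_{ij}-g(t)a_j)^+\ge(1-g(t))a_j$. Since $g'=g-1$ and $g(1)=0$, the expected weight of $j$ is at least
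\[
a_j\int_0^1\big(-g\psi'+(1-g)\psi\big)\dd t=a_j\,g(0)=(1-1/\ee)\,a_j.
\]

We credit the algorithm with~\eqref{eq:pay} for each delivered bundle. Base weight is lost in three ways.
\begin{itemize}
\item An item is taken in Step~2 at time $t$, before the base rule assigns it. Given the history, the expected weight lost is at most $\sum_{i:t_i>t}a_{ij}\le p_j(t)/2$. The price is credited with probability at least $1-\eps\ge1/2$, which covers the loss.
\item An item is taken in Step~3 before the base rule assigns it to $i$. This requires $t_i>1-2\eps$, and that the replay gives the item to another agent who lies in $J$. Given all valuations and weights, this has probability at most $2\eps\cdot\eps/(1-\eps)\le3\eps^2$. The total loss is at most $3\eps^2B$.
\item A bundle is put into the pool. For each agent this has probability $\eps^2$, so the loss is at most $\eps^2B$.
\end{itemize}
The expected welfare is therefore at least $(1-1/\ee-4\eps^2)B$.

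\subsection{Robustness}

Fix any valuations. Let $\OPT$ be their optimum and $\ALG$ the expected welfare of the algorithm. Let $Y$ be the total value of the bundles formed in Steps~1--3, so that $\ALG\ge0.9\E Y$. Put $\rho_j=(1-t)a_j$ if item $j$ is taken in Step~1 or~2 at time $t$, and $\rho_j=0$ otherwise. Since $g(t)\ge(1-t)/2$, the bound~\eqref{eq:pay} gives
\begin{equation}\label{eq:rho}
\sum_j\rho_j\le2Y.
\end{equation}
Call a supporting weight of item $j$ \emph{heavy} if it exceeds $18\eps a_j$, and \emph{light} otherwise. Let $X$ be the largest total heavy weight of any allocation.

\paragraph{Heavy weights.}
Fix an allocation attaining $X$. Suppose that it gives the heavy item $j$ to agent $i_j$ with weight $y_j$. Put
\[
\delta_j=\min\{1,\,y_j/(6a_j)\}>3\eps,\qquad \tau_j=1-\delta_j+\eps<1-2\eps,
\]
where $\delta_j=1$ if $a_j=0$. Let $\sigma_j$ be the probability that $j$ is taken by time $\tau_j$, given that $i_j$ arrives after $\tau_j$.

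Suppose that $i_j$ arrives at a time $t\in[\tau_j-\eps,\tau_j]$. The process before $t$ has the same law as when $i_j$ arrives after $\tau_j$. So $j$ is available with probability at least $1-\sigma_j$. Its expected price is at most $3(1-t)a_j\le3\delta_ja_j\le y_j/2$. For each agent $i$, apply~\eqref{eq:utility} to the available heavy items with $i_j=i$ and $t_i\in[\tau_j-\eps,\tau_j]$. Summing over the agents gives
\begin{equation}\label{eq:heavy}
\E Y\ge\frac{\eps X}2-\eps\sum_jy_j\sigma_j.
\end{equation}

If $\delta_j<1$, then $1-\tau_j\ge\max\{2\eps,2\delta_j/3\}$ and $\delta_ja_j=y_j/6$. Thus
\[
\E\rho_j\ge(1-\tau_j)\sigma_j\cdot(1-\tau_j)a_j\ge\tfrac29\,\eps y_j\sigma_j.
\]
By~\eqref{eq:rho}, these items contribute at most $9\E Y$ to $\eps\sum_jy_j\sigma_j$.

If $\delta_j=1$, then $\tau_j=\eps$. When a pool is formed, with probability $(1-\eps)\sigma_j$ it contains $j$ and agent $i_j$ is still to come. By Lemma~\ref{lem:sec},
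\[
\ALG\ge\frac{0.9\,\eps}{\ee}\sum_{j:\,\delta_j=1}y_j\sigma_j.
\]
Substituting both bounds into~\eqref{eq:heavy} yields $\eps X\le2(10+\ee)\,\ALG/0.9\le29\,\ALG$.

\paragraph{Light weights.}
The allocation of the replay has expected weight at least $(1-\eps)\OPT/\ee$, of which at most $X$ is heavy. The expected light weight that it gives to agents in $J$ is therefore at least $\eps\,\OPT/\ee-\eps X/0.9$. If such an item is unavailable in Step~3, it was taken in Step~1 or~2 by time $1-\eps$. Its weight is then at most $18\eps a_j\le18\rho_j$. By~\eqref{eq:rho},
\[
\E Y\ge\frac{\eps\,\OPT}{\ee}-\frac{\eps X}{0.9}-36\E Y.
\]
Hence $\eps\,\OPT\le\ee\,(37+29)\,\ALG/0.9\le200\,\ALG$. This completes the proof of Theorem~\ref{thm:nonidentical}. \qed

\section{Hardness}

We return to the i.i.d.\ model. An algorithm for the model of Theorem~\ref{thm:nonidentical} yields one for this model with the same guarantees, so the hardness result applies to both.

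\subsection{A Robust Algorithm Must Hold Items Back}

Let $\mu(A)=|A|/|M|$. An \emph{ordinary} agent is drawn from a prior $G$, and a \emph{huge} agent has the additive valuation $H\mu$ for some $H>0$. Fix an algorithm together with its predicted prior. Let $d_t$ be the expected measure of the items left after step $t$, when the first $t-1$ agents are ordinary and agent $t$ is huge.

\begin{lemma}\label{lem:leave}
If the algorithm is $\beta$-robust and $n\ge2/\beta$, then $\frac1n\sum_td_t\ge\beta^2/4$.
\end{lemma}

\begin{proof}
Let $\lambda=2/\beta$. Under the prior $F_0$, an agent is huge with probability $\lambda/n$ and ordinary otherwise. Under $F_\zeta$, an agent has valuation $\mu/\zeta^2$ with probability $\zeta$, and is drawn from $F_0$ otherwise.

Let $\ell_t$ be the expected measure available at the start of step $t$ under $F_0$. As $\zeta\to0$, the expected optimum under $F_\zeta$ is $(n+o(1))/\zeta$, while the algorithm obtains at most $(\sum_t\ell_t+o(1))/\zeta$. Hence $\beta\le\frac1n\sum_t\ell_t$.

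Under $F_0$, the expected number of steps up to and including the first huge agent is at most $n/\lambda$. That agent comes at step $t$ with probability at most $\lambda/n$, and then leaves expected measure $d_t$. Therefore
\[
\beta\le\frac1\lambda+\frac\lambda n\sum_td_t,
\]
which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hardness}}

\paragraph{Ordinary agents.}
We use a version of the construction of~\cite{EH26}. Let $K$ be a large integer, and let the items be all functions $z\colon[K]^n\to[n]$. For $\omega\in[K]^n$ and $i\in[n]$, put $P_{\omega,i}=\{z:z(\omega)=i\}$. An ordinary agent has a uniformly random type $\theta\in[K]$ and the XOS valuation
\[
v_\theta(A)=\max\{\mu(A\cap P_{\omega,i}):\ \omega\in[K]^n,\ i\in[n],\ \omega_i=\theta\}.
\]
If $\omega$ is the realized sequence of types, then $P_{\omega,1},\dots,P_{\omega,n}$ partition $M$. So $n$ ordinary agents have optimum $1$.

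For each $i$, the functions $\one_{P_{\omega,i}}-1/n$, for $\omega\in[K]^n$, are pairwise orthogonal in $L^2(\mu)$ and have squared norm at most $1/n$. By Bessel's inequality, every $S\subseteq M$ satisfies
\[
\sum_{\omega,i}\big(\mu(S\cap P_{\omega,i})-\mu(S)/n\big)^2\le1.
\]
Each pair $(\omega,i)$ belongs to exactly one type. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:fluid}
\E_\theta v_\theta(S)\le\mu(S)/n+K^{-1/2}.
\end{equation}

\paragraph{The predicted prior.}
Let $n\ge\max\{10,2/\beta\}$. Under $\prior$, an agent is huge with probability $\xi$ and ordinary otherwise, where $H=1/(2n\xi)$. The expected optimum is at least $(1-\xi)^n+(1-(1-\xi)^n)H$, which tends to $3/2$ as $\xi\to0$.

Consider a $\beta$-robust algorithm. When all agents are ordinary, let $f_t$ be the expected value that it obtains at step $t$, and let $\phi_t$ be the expected measure left after that step. A first huge agent at step $t$ receives expected measure $\phi_{t-1}-d_t$. The agents after the first huge one contribute at most $n\xi+n^2\xi^2H\le2n\xi$ in expectation. By Lemma~\ref{lem:leave}, the expected welfare under $\prior$ is at most
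\begin{equation}\label{eq:upper}
\sum_t\Big(f_t+\frac{\phi_{t-1}-d_t}{2n}\Big)+2n\xi\le\sum_t\Big(f_t+\frac{\phi_{t-1}}{2n}\Big)-\frac{\beta^2}8+2n\xi.
\end{equation}

\paragraph{Bounding the sum.}
We have $f_t\le\phi_{t-1}-\phi_t$ because $v_\theta\le\mu$, and $f_t\le\phi_{t-1}/n+K^{-1/2}$ by~\eqref{eq:fluid}. Define
\[
\gamma_t=\tfrac32\big(1-(1-1/n)^{n-t}\big).
\]
Then $\gamma_t\in[0,1]$ because $n\ge10$, and $\gamma_{t-1}=\gamma_t+(3/2-\gamma_t)/n$. Averaging the two bounds on $f_t$ with weights $\gamma_t$ and $1-\gamma_t$ gives
\[
f_t+\frac{\phi_{t-1}}{2n}\le\gamma_{t-1}\phi_{t-1}-\gamma_t\phi_t+K^{-1/2}.
\]
The sum on the right of~\eqref{eq:upper} is therefore at most $\gamma_0+nK^{-1/2}$. All these bounds are uniform over $\beta$-robust algorithms. Let $\xi\to0$, then $K\to\infty$, and then $n\to\infty$. The consistency is at most
\[
\frac{\frac32(1-1/\ee)-\beta^2/8}{3/2}=1-\frac1\ee-\frac{\beta^2}{12}.
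\]
This proves Theorem~\ref{thm:hardness}. \qed

\subsection{The Limits of Theorem~\ref{thm:instance}}

\begin{proposition}\label{prop:limits}
Let $\beta\in(0,1/\ee]$ and $n\ge4/\beta$.
\begin{enumerate}[label=(\alph*)]
\item There is a nonzero predicted prior on one item under which every $\beta$-robust algorithm obtains at most $V(n)-\beta V(\lceil\beta n\rceil)/9$.
\item There is a nonzero predicted prior over subadditive valuations under which every $\beta$-robust algorithm obtains at most $V(n)-V(\lceil\beta n\rceil)/17$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), use the predicted prior above with one item and ordinary agents of value zero. As $\xi\to0$, we have $V(k)\to k/(2n)$, so $V(\lceil\beta n\rceil)\le\beta+o(1)$. By~\eqref{eq:upper}, the algorithm obtains at most $1/2-\beta^2/8+o(1)$.

For (b), take $n$ items. An ordinary agent has value $1$ for one uniformly random item and no use for the others. With probability $\xi$, an agent instead has value $2\xi^{-2}$ for $M$ and $\xi^{-2}$ for every other nonempty set. This valuation is subadditive. As $\xi\to0$, we have $\xi V(k)\to2k$.

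Suppose that all agents are ordinary, and let $T$ be the first step at which an item is allocated, with $T=n+1$ if there is none. The expected optimum is at least $n/2$ and the welfare is at most $n+1-T$. Robustness therefore gives $\E[n-T]\ge\beta n/2-1\ge\beta n/4$. A rare agent who arrives after step $T$ cannot receive $M$. So $\xi$ times the expected welfare under the predicted prior is at most
\[
\sum_{t=1}^n\big(2-\Prob[T<t]\big)+o(1)\le2n-\beta n/4+o(1).
\]
Since $\xi V(\lceil\beta n\rceil)\le4\beta n+o(1)$, the claim follows for small $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAIKS26}
A.~AmaniHamedani, A.~Aouad, S.~I\c{s}{\i}k, T.~Kesselheim, and A.~Saberi.
Bayesian optimal stopping: Invincible prophets and achievable philosophers.
arXiv:2611.26829, 2026.

\bibitem{AGKK20}
A.~Antoniadis, T.~Gouleakis, P.~Kleer, and P.~Kolev.
Secretary and online matching problems with machine learned advice.
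In \emph{NeurIPS}, 2020.

\bibitem{AKW14}
P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg.
Prophet inequalities with limited information.
In \emph{SODA}, 2014.

\bibitem{BHLL25}
T.~Bai, Z.~Huang, C.~S. Lee, and D.~Li.
Optimal stopping with a predicted prior.
arXiv:2511.03289, 2025.

\bibitem{BHM26}
H.~Beyhaghi, T.~Z. He, and C.~Musco.
Constrained online selection with predictions: Matroid secretary, knapsack, and matching.
arXiv:2611.29952, 2026.

\bibitem{Bruss84}
F.~T. Bruss.
A unified approach to a class of best choice problems with an unknown number of options.
\emph{The Annals of Probability}, 12(3):882--889, 1984.

\bibitem{CCM25}
C.~L. Canonne, K.~Chen, and J.~Mestre.
With a little help from my friends: Exploiting probability distribution advice in algorithm design.
arXiv:2505.04949, 2025.

\bibitem{CGLB24}
D.~Choo, T.~Gouleakis, C.~K. Ling, and A.~Bhattacharyya.
Online bipartite matching with imperfect advice.
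arXiv:2405.09784, 2024.

\bibitem{CDFS19}
J.~Correa, P.~D\"utting, F.~Fischer, and K.~Schewior.
Prophet inequalities for i.i.d.\ random variables from an unknown distribution.
In \emph{EC}, 2019.

\bibitem{CFHOV21}
J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld.
Posted price mechanisms and optimal threshold strategies for random arrivals.
\emph{Mathematics of Operations Research}, 46(4):1452--1478, 2021.

\bibitem{DK19}
P.~D\"utting and T.~Kesselheim.
Posted pricing and prophet inequalities with inaccurate priors.
In \emph{EC}, 2019.

\bibitem{EHKS18}
S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla.
Prophet secretary for combinatorial auctions and matroids.
In \emph{SODA}, 2018.

\bibitem{EH26}
H.~Esfandiari and M.~Hajiaghayi.
Prophet secretary for matroids and XOS valuations: A separation at $1-1/e$ and a $0.6767$ guarantee for i.i.d.\ weights.
arXiv:2611.06891, 2026.

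\bibitem{EKM15}
H.~Esfandiari, N.~Korula, and V.~Mirrokni.
Online allocation with traffic spikes: Mixing adversarial and stochastic models.
In \emph{EC}, 2015.

\bibitem{FGL15}
M.~Feldman, N.~Gravin, and B.~Lucier.
Combinatorial auctions via posted prices.
In \emph{SODA}, 2015.

\bibitem{HK82}
T.~P. Hill and R.~P. Kertz.
Comparisons of stop rule and supremum expectations of i.i.d.\ random variables.
\emph{The Annals of Probability}, 10(2):336--345, 1982.

\bibitem{HSY22}
Z.~Huang, X.~Shu, and S.~Yan.
The power of multiple choices in online stochastic matching.
In \emph{STOC}, 2022.

\bibitem{KK25}
G.~Kehne and T.~Kesselheim.
Prophet and secretary at the same time.
arXiv:2511.09531, 2025.

\bibitem{KRTV13}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions.
In \emph{ESA}, 2013.

\bibitem{Yan24}
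S.~Yan.
Edge-weighted online stochastic matching: Beating $1-1/e$.
In \emph{SODA}, 2024.

\end{thebibliography}

\end{document}
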